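\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\title{Finite generation of pure subalgebras\\ follows from generic freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hashimoto proved that, over a Noetherian commutative ring, finite generation
passes from an algebra to its pure subalgebras.
We give a short proof which uses only Hilbert's basis theorem,
generic freeness, and the exact sequence of $\Tor$.
\end{abstract}

Throughout, a ring is commutative with identity.
A subring $A$ of a ring $B$ is called \emph{pure} when every $A$-module $M$
embeds in $M\otimes_A B$ by $m\mapsto m\otimes 1$.
In that case each ideal $\mathfrak a$ of $A$ satisfies
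$\mathfrak aB\cap A=\mathfrak a$, and $A/\mathfrak a$ is a pure subring of
$B/\mathfrak aB$.

Rings of invariants of linearly reductive groups are the standard examples.
The theorems of Hochster--Roberts \cite{HR} and Boutot \cite{Boutot} show that
the singularities of a pure subring are controlled by those of the larger ring.
Our subject is the corresponding result on finite generation.

\begin{Theorem}[Hashimoto \cite{Pure}]\label{main.thm}
Suppose that $B$ is an algebra of finite type over a Noetherian ring $R$.
Then every $R$-subalgebra $A$ which is pure in $B$ is also of finite type
over $R$.
\end{Theorem}

The proof in \cite{Pure} first makes $R$ complete local, hence excellent,
by Onoda's local-global theorem \cite{Onoda} and flat descent.
It then applies the flattening theorem of Raynaud--Gruson \cite{RG}, and
concludes with the theorems of \cite{Quot} on flat and on proper surjections,
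which develop an idea of Fogarty \cite{Fogarty}.
A generalization, in which $A$ is Noetherian and $\Spec B\to\Spec A$ is
universally submersive, can be found in the work of Alper and de Jong
\cite{Alper}, \cite{AdJ}; we do not reprove it.

The proof below needs none of these results, and it leaves $R$ unchanged.
We approximate $A$ by a finitely generated subalgebra $C$ which has the same
localization at some element $f$ and maps onto $A/fA$.
A single power $f^N$ kills $\Tor_1^C(A,B)$.
By purity, this forces $A$ to be generated over $C$ by fractions with
denominator $f^{N+1}$.

This last step appears to be new, while the preparation for it follows known
ideas.
The existence of $f\neq 0$ with $A_f$ finitely generated is due to Giral
\cite{Giral} and Onoda \cite[(2.11)]{Onoda}.
Criteria for passing from $A_f$ and $A/fA$ to $A$, under excellence and
dimension hypotheses, are given in \cite[Section~5]{DGO}.
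Finding $C$ from the Noetherian property of a tensor product is an argument
used by V\'amos \cite{Vamos} for fields, and the vanishing of a tensor product
with $A/C$ is used to find denominators in \cite[Lemmas~1.5 and 2.5]{HTWZ}.

The one theorem we quote is Grothendieck's generic freeness lemma;
see \cite[Theorem~14.4]{Eisenbud}.

\begin{Theorem}\label{free.thm}
If $C$ is a Noetherian domain and $B$ is a $C$-algebra of finite type, then
$B_f$ is a free $C_f$-module for some nonzero $f\in C$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
The ideals of $A$ are contracted from the Noetherian ring $B$, so $A$ is
Noetherian.
Since purity passes to $A/\mathfrak a\subset B/\mathfrak aB$, Noetherian
induction allows us to assume that $A/aA$ is finitely generated over $R$
for every nonzero $a\in A$.
The letter $C$ will denote a finitely generated, hence Noetherian,
$R$-subalgebra of $A$.
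For a given $a\neq0$, we have $A=C+aA$ once $C$ contains lifts of a finite
set of generators of $A/aA$.

If $aa'=0$ with $a,a'\in A$ nonzero, take $C$ containing $a$ with
$A=C+aA=C+a'A$.
Then $A=C+a(C+a'A)=C$, and we are done.
So let $A$ be a domain.

We claim that $C$ and a nonzero $f\in C$ can be chosen so that
\begin{enumerate}
\item[(a)] the map $B\to A\otimes_C B$, $b\mapsto 1\otimes b$, is bijective;
\item[(b)] $A_f=C_f$;
\item[(c)] $A=C+fA$, and consequently $A=C+f^nA$ for all $n\geq1$.
\end{enumerate}
Indeed, the ring $A\otimes_R B$ is of finite type over $A$, so it is Noetherian.
The kernel of the multiplication $A\otimes_R B\to B$ is generated by the
elements $a\otimes1-1\otimes a$ with $a\in A$, and therefore by finitely many of
them.
Any $C$ containing these finitely many $a$ satisfies (a).
Fix such a $C$, so that $(A/C)\otimes_C B=0$, and take $f$ as in
Theorem~\ref{free.thm}.
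The free $C_f$-module $B_f$ is nonzero, as it contains $C_f$.
Hence $(A/C)_f=0$, which is (b).
Enlarging $C$ preserves (a) and (b), and achieves (c).

Write $B=P/I$ with $P=C[x_1,\dots,x_s]$ a polynomial ring.
Then
\[
T:=\Tor_1^C(A,B)=\Ker(A\otimes_C I\to A\otimes_C P)
\]
is a submodule of the finite module $A\otimes_C I$ over the Noetherian ring
$A\otimes_C P=A[x_1,\dots,x_s]$, and so it is finite over this ring.
As $T_f=0$ by (b), there is an $N\geq1$ with $f^NT=0$.

Consider the $C$-modules $Q=A/C$ and $Q_n=\{q\in Q\mid f^nq=0\}$ for $n\geq1$.
We have exact sequences
\[
0\to C\to A\to Q\to 0,
\qquad
0\to Q_n\to Q\xrightarrow{\,f^n\,}Q\to0,
\]
the second by (c).
Tensor them with $B$ over $C$.
By (a), the first shows that $Q\otimes_C B=0$ and that $T$ maps onto
$\Tor_1^C(Q,B)$.
The second then shows that $\Tor_1^C(Q,B)$ maps onto $Q_n\otimes_C B$.
Thus $f^N$ kills $Q_n\otimes_C B$ for every $n$.

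By purity, $Q_n\otimes_C A$ embeds in $Q_n\otimes_C B$, so $f^N$ kills it too.
Set $J=C\cap f^{N+1}A$.
By (c) we have $A/f^{N+1}A=C/J$, so $Q_n/JQ_n$ is a quotient of
$Q_n\otimes_C A$.
Therefore
\begin{equation}\label{key.eq}
f^NQ_n\subset JQ_n\qquad\text{for all $n\geq1$.}
\end{equation}

Let $f^{N+1}a_1,\dots,f^{N+1}a_t$ generate the ideal $J$ of $C$, where
$a_i\in A$, and put $D=C[a_1,\dots,a_t]$.
Then $J\subset f^{N+1}D$.
Let $M_n$ be the $D$-submodule of $A/D$ generated by the image of $Q_n$.
By \eqref{key.eq} we have $f^NM_n\subset f^{N+1}M_n$.
Since $f^nM_n=0$, it follows that
\[
f^NM_n=f^{N+1}M_n=\dots=f^{N+n}M_n=0.
\]
By (b), $Q$ is the union of the $Q_n$, and hence $f^NA\subset D$.
Now (c) gives $A=C+f^NA=D$, which is of finite type over $R$.
\end{proof}

\begin{Remark}
The conclusion of Theorem~\ref{main.thm} holds under the weaker hypothesis that
$\mathfrak aB\cap A=\mathfrak a$ for all ideals $\mathfrak a$ of $A$.
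This hypothesis also passes to quotients, so only the step from
$f^N(Q_n\otimes_CB)=0$ to \eqref{key.eq} needs a change.
Let $Q_1\cong(C\cap fA)/fC$ be generated by $r\geq1$ elements.
As $fQ=Q$, multiplication by $f^{n-1}$ gives $Q_n/fQ_n\cong Q_1$.
Since $f^nQ_n=0$, the module $Q_n$ is also generated by $r$ elements.
Let $F\subset C$ be its zeroth Fitting ideal.
Fitting ideals commute with base change, and the zeroth Fitting ideal of an
$r$-generated module lies between the annihilator and its $r$th power
\cite[Section~20.2]{Eisenbud}.
Thus $FQ_n=0$ and, using (c),
\[
f^{Nr}\in FB\cap A=FA\subset F+f^{Nr+1}A .
\]
So $f^{Nr}\in F+(C\cap f^{Nr+1}A)$, which gives \eqref{key.eq} with $N$
replaced by $Nr$, also in the definition of $J$.
The rest of the proof applies with the same replacement.
\end{Remark}

\end{document}
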